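\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\begin{center}
{\LARGE On the normal fluid--condensate system of a Bose gas\\[2mm] with the Bogoliubov dispersion relation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the isotropic kinetic equations of a condensed Bose gas, with three- and four-wave collisions and with the Bogoliubov energy determined by the unknown condensate density. For data of any size there is a unique global strong solution, and it converges to an equilibrium. As the scattering length tends to zero, these solutions converge along subsequences to weak solutions of the Nordheim equation. The condensate density converges to the Dirac mass of the limit, however small the initial condensate is.
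\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem, for radially symmetric functions, of the system
\begin{align}
&\partial_tF=I_4(F)+n(t)I_3(F),\qquad t>0,\ p\in\RR^3,\label{PA}\\
&n'(t)=-n(t)\int_{\RR^3}I_3(F)\,dp.\label{PB}
\end{align}
Up to positive constant factors,
\begin{align*}
I_4(F)(p_1)&=\iiint\delta(p_1+p_2-p_3-p_4)\,\delta(\omega_1+\omega_2-\omega_3-\omega_4)\,q(F)\,dp_2dp_3dp_4,\\
q(F)&=F_3F_4(1+F_1+F_2)-F_1F_2(1+F_3+F_4),\\
I_3(F)(p)&=\iint\big[R(p,p_1,p_2)-2R(p_1,p,p_2)\big]\,dp_1dp_2,\\
R(p,p_1,p_2)&=\delta(p-p_1-p_2)\,\delta(\omega-\omega_1-\omega_2)\big[F_1F_2-F(1+F_1+F_2)\big].
\end{align*}
In both integrals the energy of an excitation is given by Bogoliubov's law
\begin{equation}\label{Bog}
\omega(t,p)=\sqrt{|p|^4+2\kappa\,n(t)|p|^2}.
\end{equation}
Here $F$ is the density of the normal fluid, $n$ is the density of the condensate, and $\kappa>0$ is proportional to the scattering length. Time is measured in units of the collision time.

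These are the equations of \cite{Eck,KD,IG} (see also \cite{GNZ}) with constant transition probabilities, as written by Cort\'es and Escobedo in \cite[Section 1.1]{CE}. Those authors then replace \eqref{Bog} by $\omega=|p|^2$ and remove $I_4$. We make neither simplification.

\subsection{The quadratic dispersion relation}

For $\omega=|p|^2$ and $n=0$, \eqref{PA} is the Nordheim equation. Lu \cite{Lu1} constructed global isotropic solutions in a space of measures. Escobedo and Vel\'azquez \cite{EV} proved that bounded solutions may blow up and then develop a Dirac mass at $p=0$. The convergence of that mass to its equilibrium value is studied in \cite{CL1,CL2,LL}. Uniqueness of these weak solutions is not known in general.

The global solutions obtained in \cite{CE} are also measures. Their condensate cannot grow through the integral in \eqref{PB}. It grows through an additional measure $\mu$, created by a singularity of $F$ at $p=0$, in agreement with the description of Spohn \cite{Sp}. Local classical solutions with such a singularity are constructed in \cite{Esc} for the wave turbulence version of that system.

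In all these works the Dirac mass is called the condensate by convention. It is pointed out in \cite[Section 1.2]{CE} that its relation to the physical condensate is unclear.

\subsection{Other dispersion relations}

Isotropic models with the three-wave term alone are solved in \cite{Nou,AN,AGT}. Soffer and Tran \cite{SoT} treat three- and four-wave collisions with a constant condensate density and a cutoff in the collision kernel. For fixed non-quadratic dispersion relations, Staffilani and Tran \cite{ST1,ST2} give conditions under which a Dirac mass forms at $p=0$. So one cannot expect a change of dispersion relation to be enough, by itself, to prevent singularities.

We know of no earlier global well-posedness result for \eqref{PA}--\eqref{Bog}, and of no derivation of the measure solutions of \cite{Lu1,CE} from it.

\subsection{The system in radial variables}

Put $x=|p|^2$, $r=\sqrt x$, $F=f(t,x)$, $c=\kappa n$, and
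\[
\omega=\omega_c(x)=\sqrt{x^2+2cx},\qquad h=\frac{dx}{d\omega}=\frac{\omega}{\sqrt{\omega^2+c^2}} .
\]
A subscript $i$ means evaluation at $x_i$. Integrating a Dirac measure of the energies with respect to $x_i$ produces the factor $h_i$.

The angular average of $\delta(p_1+p_2-p_3-p_4)$ is proportional to the length of
\[
[|r_1-r_2|,r_1+r_2]\cap[|r_3-r_4|,r_3+r_4],
\]
divided by $r_1r_2r_3r_4$. Since $r$ is an increasing concave function of $\omega$, one of these intervals contains the other when $\omega_1+\omega_2=\omega_3+\omega_4$. The length is then $2w$, where $w=\min_i r_i$. For the same reason $|r_1-r_2|\le r\le r_1+r_2$ when $\omega=\omega_1+\omega_2$. The system becomes
\begin{equation}\label{sys}
\partial_tf=Q(f):=J_4(f)+\frac nr J_3(f),\qquad n'=-n\int_0^\infty J_3(f)\,dx,\qquad c=\kappa n,
\end{equation}
where
\begin{align*}
J_4(f)(x_1)&=\iiint\frac w{r_1}\,\delta(\omega_1+\omega_2-\omega_3-\omega_4)\,q(f)\,dx_2dx_3dx_4,\\
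J_3(f)(x)&=\iint\big[R(x,x_1,x_2)-2R(x_1,x,x_2)\big]dx_1dx_2,\\
R(x,x_1,x_2)&=\delta(\omega-\omega_1-\omega_2)\big[f_1f_2-f(1+f_1+f_2)\big].
\end{align*}
The relative weight of $J_4$ and $J_3$ is normalised as in \cite[Section 2]{CE}. The equation for $n$ may be written
\begin{equation}\label{neq}
n'=n(\Gamma-\Lambda),
\end{equation}
with the nonnegative rates
\begin{align*}
\Gamma&=\iint f_1f_2\big[h(\omega_1+\omega_2)-h(|\omega_1-\omega_2|)\big]dx_1dx_2,\\
\Lambda&=\int f(x)\int_0^{\omega}h(\omega')h(\omega-\omega')\,d\omega'dx.
\end{align*}
If $c=0$, then $h=1$ and $\Gamma$ vanishes for integrable $f$. This is the reason why $\mu$ is needed in \cite{CE}.

We use the notation
\begin{gather*}
g=rf,\qquad G=n\delta_0+g\,dx,\qquad M_k=\int x^kg\,dx,\\
N=n+M_0,\qquad \EE=\int\omega g\,dx.
\end{gather*}
We also write $\jap x=1+x$, and $L^1_k$ for the space with norm $\|f\|_k=\int_0^\infty\jap x^k|f|\,dx$.

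\begin{definition}
A function $f_0\ge0$, $f_0\not\equiv0$, is \emph{admissible} if $\|f_0\|_3+\|x\partial_xf_0\|_{3/2}<\infty$. The derivative is allowed to be a measure on $(0,\infty)$.

A \emph{strong solution} is a pair $f\ge0$, $n>0$ that satisfies \eqref{sys}, with $n\in C^1([0,\infty))$ and
\[
f\in C^1([0,\infty);L^1_{3/2})\cap L^\infty_{loc}([0,\infty);L^1_3).
\]
An \emph{equilibrium} is a pair $(f_*,n_*)$ such that, with $c=\kappa n_*$,
\begin{equation}\label{equil}
f_*=\frac1{e^{\alpha+\beta\omega_c(x)}-1},\qquad \beta>0,\quad \alpha\ge0,\quad n_*\ge0,\quad \alpha n_*=0.
\end{equation}
\end{definition}

\subsection{Main results}

The first result says that the coupled system does not blow up.

\begin{theorem}[Existence and uniqueness]\label{T1}
Let $\kappa>0$, $n_0>0$, and let $f_0$ be admissible. Then \eqref{sys} has a unique strong solution with initial data $(f_0,n_0)$. Moreover:
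\begin{enumerate}
\item[(i)] $N$ is constant, $f(t)$ is admissible, and $\|x\partial_xf(t)\|_{3/2}$ is bounded on bounded time intervals.
\item[(ii)] For every $T$, the solution in $C([0,T];L^1_{3/2}\times\RR)$ is a Lipschitz function of the data in $L^1_{3/2}\times\RR$, on every set where $\|f_0\|_3$, $\|x\partial_xf_0\|_{3/2}$, $n_0$ and $1/n_0$ are bounded.
\item[(iii)] If $\sqrt x f_0$ is bounded, then $\sqrt xf$ is bounded on $[0,T]\times(0,\infty)$ for every $T$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Long time behaviour]\label{T2}
For every solution given by Theorem \ref{T1} there is an equilibrium $(f_*,n_*)$ such that
\[
\lim_{t\to\infty}\Big(|n(t)-n_*|+\int_0^\infty(1+x)\,|g(t)-g_*|\,dx\Big)=0 .
\]
\end{theorem}

The last result identifies the Dirac mass of the Nordheim equation with the condensate density of \eqref{sys}.

\begin{theorem}[Weak coupling limit]\label{T3}
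Let $f_0$ be admissible, and let $n_0^\kappa>0$ tend to $n_0\ge0$ as $\kappa\to0$. Denote by $(f^\kappa,n^\kappa)$ the solution with data $(f_0,n_0^\kappa)$. Put $N=n_0+\int g_0\,dx$ and $E=\int xg_0\,dx$.
\begin{enumerate}
\item[(i)] Every sequence $\kappa\to0$ has a subsequence along which $G^\kappa(t)$ converges narrowly, locally uniformly in $t$, to a measure $G(t)$. The limit is a weak solution of the Nordheim equation in the sense of \cite{Lu1} (see \cite[Section 1.2]{CE}), with datum $n_0\delta_0+g_0\,dx$, mass $N$ and energy $E$.
\item[(ii)] The subsequence can be chosen so that
\[
n^\kappa(t)\to n(t):=G(t,\{0\})\quad\text{for a.e. }t>0,
\]
and $n^\kappa\Gamma^\kappa\to n'+n\int\sqrt x\,dG$ in $\mathscr D'(0,\infty)$.
\item[(iii)] Let $(f_*,n_*)$ be the Bose--Einstein equilibrium of mass $N$ and energy $E$, that is, \eqref{equil} with $c=0$. Then
\[
\lim_{t\to\infty}\ \limsup_{\kappa\to0}\Big(|n^\kappa(t)-n_*|+\int_0^\infty(1+x)\,|g^\kappa(t)-g_*|\,dx\Big)=0 .
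\]
\end{enumerate}
\end{theorem}

No lower bound is imposed on the seeds $n_0^\kappa$. Below the critical temperature one has $n_*>0$. Part (iii) then shows that, for weak coupling, any seed grows to a macroscopic condensate within a time that depends neither on the seed nor on $\kappa$. If $J_4$ is removed, the same limit gives the solutions of \cite{CE} and their measure $\mu$; see Remark \ref{RCE}.

\begin{remark}
The energy $\EE$ is not conserved by \eqref{sys}, because $\omega$ depends on time. Theorem \ref{T2} does not say which equilibrium is reached, and we do not prove that the two limits in Theorem \ref{T3}(iii) commute. We do not prove uniqueness of the limit $G$ either. Non-radial solutions and momentum-dependent transition probabilities are not considered.
\end{remark}

\subsection{Ideas of the proofs}

As for the Nordheim equation \cite{Lu3,Lu4}, a solution can be continued while $Y=\int f\,dx$ stays finite. The main new observation is the inequality
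\[
Y'\le C(1+\Gamma)Y+C,
\]
where $\Gamma$ is the growth rate of the condensate. In other words, four-wave collisions cannot amplify the low-energy excitations much faster than three-wave collisions amplify the condensate. Since $n\le N$, equation \eqref{neq} bounds $\int\Gamma\,dt$. Hence $Y$ cannot blow up.

The resonant sets move with $n(t)$, so uniqueness requires control of one derivative of $f$. We obtain it by writing all energies as multiples of the energy at which $Q$ is evaluated.

Theorems \ref{T2} and \ref{T3} rest on a bound for $\int M_{-1/8}\,dt$ that is uniform in $\kappa$ and in $n$. It prevents the normal fluid from keeping a positive mass near $x=0$.

Several tools are borrowed. The symmetrisation of the cubic term comes from \cite{Lu3,EV}, and from \cite{ST1} for general dispersion relations. The idea of taking the logarithm of a localised mass, with the quadratic term as a seed, is taken from Luo and Liu \cite{LL}. The use of $f/(1+f)$ in the entropy dissipation is due to Lu \cite{Lu2}. The weighted $L^1$ estimate for differences is the classical one for hard spheres (cf. \cite{MW}).

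Section \ref{Sweak} contains the weak formulation. Theorem \ref{T1} is proved in Section \ref{Sex}, and the uniform estimates in Section \ref{Sunif}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{Slong} and \ref{Slim}. The bounds on the operator $Q$ are collected in the Appendix.

\section{On the weak formulation}\label{Sweak}

Functions of $x$ are also regarded as functions of $\omega$, and $h'$, $\varphi''$ denote derivatives in $\omega$. As functions of $\omega$, $r$ and $h$ are increasing, concave and subadditive, and $x$ is convex. From $h=\omega/(x+c)$ and $h'=c^2/(x+c)^3$ we get
\begin{equation}\label{elem}
\begin{gathered}
x\le\omega\le x+c,\qquad 0\le\partial_c\omega\le1,\qquad \frac x{x+c}\le h^2\le1,\\
\frac hx\ge\frac1\omega,\qquad 0\le h'\le\frac1x,\qquad h\le\theta r,\quad\text{where }\theta=\sqrt{2/c}.
\end{gathered}
\end{equation}

Given $x_1,x_2,x_3\ge0$, let $x_-\le x_m\le x_+$ be the same numbers in increasing order. Put $\omega_4=\omega_1+\omega_2-\omega_3$ and $\Delta\varphi=\varphi_3+\varphi_4-\varphi_1-\varphi_2$. Define
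\begin{align*}
\Phi(x_1,x_2,x_3)&=\frac{h_4}{r_mr_+}\,\frac w{r_-}\,\Delta\varphi,\\
\Psi(x_1,x_2)&=\frac1{2\max\{r_1,r_2\}}\int_0^{\omega_1+\omega_2}\frac{w}{\min\{r_1,r_2\}}\,h_3h_4\,\Delta\varphi\,d\omega_3 .
\end{align*}
The two quotients containing $w$ are set equal to $1$ when their denominators vanish. We put $\Phi=0$ if $x_m=0$ or $\omega_4\le0$, and $\Psi(0,0)=0$. For $c=0$ these are the kernels of Lu's weak formulation.

\begin{proposition}\label{Pweak}
If $(f,n)$ is a strong solution and $\varphi$ is continuous with $|\varphi|\le C\jap x^2$, then for a.e. $t$
\begin{equation}\label{weak}
\frac d{dt}\int\varphi\,dG=\iiint\Phi\,dG\,dG\,dG+\iint\Psi\,dG\,dG .
\end{equation}
\end{proposition}

\begin{proof}
All integrals converge absolutely because $f\in L^1_3$. By the symmetries of $q$,
\[
\int\varphi\, rJ_4\,dx=\int w\,\delta(\omega_1+\omega_2-\omega_3-\omega_4)\Big(f_1f_2f_3+\frac12f_1f_2\Big)\Delta\varphi\,dx_1\cdots dx_4 .
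\]
This is the part of the right hand side of \eqref{weak} with no factor $n\delta_0$. The terms with two or more such factors vanish. Those with exactly one add up to
\[
n\iiint R(x,x_1,x_2)\big[\varphi(x)+\varphi(0)-\varphi_1-\varphi_2\big]dx\,dx_1dx_2
=n\int\varphi J_3\,dx+\varphi(0)\,n' .\qedhere
\]
\end{proof}

Let $\Phi^s$ be the average of $\Phi$ over the permutations of its arguments. It may replace $\Phi$ in \eqref{weak}.

\begin{lemma}\label{Lker}
(i) If $\varphi$ is $C^2$ in $\omega$, then
\begin{align}
&\Delta\varphi=(\omega_1-\omega_3)(\omega_2-\omega_3)\int_0^1\!\!\int_0^1\varphi''\big(\omega_3+a(\omega_1-\omega_3)+b(\omega_2-\omega_3)\big)\,da\,db,\label{Delta}\\
&|\Phi|\le\sqrt{(x_m+2c)(x_++2c)}\ \sup_{[0,2\omega_+]}|\varphi''|.\label{Phib}
\end{align}
(ii) The total mass of the kernel that multiplies $\Delta\varphi$ in $\Psi$ is at most $(\max\{x_1,x_2\}+2c)^{1/2}$.

\noindent(iii) Let $x_m>0$, $d=\omega_m-\omega_-$ and $\omega_\circ=\omega_-+\omega_m-\omega_+$. Then
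\begin{equation}\label{sym}
3r_mr_+\Phi^s=h(\omega_++d)\Delta_--h(\omega_+-d)\Delta_m+\mathbf 1_{\omega_\circ>0}\frac{r_\circ h_\circ}{r_-}\Delta_+,
\end{equation}
where
\begin{align*}
\Delta_-&=\varphi_--\varphi_m+\varphi(\omega_++d)-\varphi_+,\\
\Delta_m&=\varphi_--\varphi_m-\varphi(\omega_+-d)+\varphi_+,\\
\Delta_+&=\varphi_\circ+\varphi_+-\varphi_--\varphi_m .
\end{align*}
(iv) If $\varphi$ is convex in $\omega$, then
\[
3\Phi^s\ge\frac1{\omega_+}\big[\varphi(\omega_++d)+\varphi(\omega_+-d)-2\varphi_+\big]\ge0 .
\]
\end{lemma}

\begin{proof}
Formula \eqref{Delta} is the fundamental theorem of calculus. If $\omega_4\ge0$, then $|\omega_1-\omega_3||\omega_2-\omega_3|\le\omega_m\omega_+$, whichever of the three numbers is $\omega_3$. Since $\omega/r=\sqrt{x+2c}$, this gives \eqref{Phib}. The same identity and $h\le1$ give (ii).

The three terms in \eqref{sym} correspond to $x_3=x_-$, $x_3=x_m$ and $x_3=x_+$. In the first two cases $\omega_4\ge\omega_-$, so that $w=r_-$. In the third, $w=r_\circ$.

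If $\varphi$ is convex, then $\Delta_-$, $\Delta_m$, $\Delta_+$ and $\Delta_--\Delta_m$ are nonnegative. As $h$ is increasing, the right hand side of \eqref{sym} is at least $h_+(\Delta_--\Delta_m)$. Finally $h_+/(r_mr_+)\ge h_+/x_+\ge1/\omega_+$.
\end{proof}

\section{Existence and uniqueness, proof of Theorem \ref{T1}}\label{Sex}

\subsection{Regularised problem}

For $\eps\in(0,1]$ we define $Q^\eps$ by two modifications. The quadratic part of $q$ is multiplied by $(1+\eps(\omega_1+\omega_2))^{-1}$, and the linear part of $R(x,x_1,x_2)$ by $(1+\eps\omega)^{-1}$. We consider
\begin{equation}\label{reg}
\partial_tf=Q^\eps(f),\qquad n'=-\int rQ^\eps(f)\,dx,\qquad c(t)=\kappa\,n\big(\eps\lfloor t/\eps\rfloor\big).
\end{equation}
The initial data are $n_0$ and a mollification of $f_0$ in the variable $\log x$. These mollifications converge to $f_0$ in $L^1_3$. They satisfy the bounds assumed on $f_0$, up to a constant factor.

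Equations \eqref{neq} and \eqref{weak} remain valid, with the cutoff factors inserted in $\Lambda$ and $\Psi$. The rate $\Gamma$ and the kernel $\Phi$ are unchanged.

\begin{proposition}\label{Preg}
Problem \eqref{reg} has a global solution with $f\ge0$. For every $T$ there is $C_T$, independent of $\eps$, such that on $[0,T]$
\[
\frac1n+|n'|+\|f\|_3+\|x\partial_xf\|_{3/2}\le C_T .
\]
\end{proposition}

\begin{proof}
On each time step $c$ is constant. By Lemma \ref{LQ}, the right hand side of \eqref{reg} is then a continuous polynomial map on $X\times\RR$, where
\[
X=\{f\in L^1_3:\ x\partial_xf\in L^1_{3/2}\}.
\]
So a local solution exists. The negative terms of $Q^\eps$ are equal to $f$ times a bounded function, hence $f\ge0$. By \eqref{neq}, $n>0$. It remains to prove the bounds on the interval of existence.

\emph{Step 1: mass, energy and condensate.} The mass $N$ is constant, so $c\le\kappa N$. The energy is constant on each time step. When $c$ is updated, it increases by at most $N$ times the positive part of the increment of $c$. Since $n'\le n\Gamma=n'+n\Lambda$,
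\[
\EE(t)\le\EE(0)+\kappa N\Big(N+\int_0^tn\Lambda\,ds\Big).
\]
Moreover $\Lambda\le\int\sqrt{x+2c}\,g\,dx\le C(1+\EE)$. By Gronwall's lemma, $\EE$ and $\Lambda$ are bounded on $[0,T]$. Then \eqref{neq} gives
\begin{equation}\label{intG}
n(t)\ge n_0e^{-C_T},\qquad \int_0^t\Gamma\,ds\le\log\frac N{n_0}+C_T .
\end{equation}
In particular $c$ stays in a compact subset of $(0,\infty)$.

\emph{Step 2: moments.} Let $k\in\{2,5/2\}$ and $\varphi=x^k$. By \eqref{elem}, $0\le\varphi''\le k^2x^{k-2}$. By \eqref{Phib}, $|\Phi|\le C\jap{x_m}^{1/2}\jap{x_+}^{k-3/2}$.

In $\Psi$, suppose that $x_1\le x_2$. By \eqref{Delta}, $\Delta\varphi\le0$ for $\omega_1\le\omega_3\le\omega_2$. The other values of $\omega_3$ form a set of length $2\omega_1$, on which $\Delta\varphi\le C\omega_1\omega_2x_2^{k-2}$. Their contribution to $\Psi$ is at most
\begin{equation}\label{Psi+}
C\,\omega_1^2\,\omega_2\,x_2^{k-2}/r_2\le C\jap{x_1}^{k-1/2}\jap{x_2}.
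\end{equation}
Therefore
\begin{equation}\label{mom}
M_k'\le C(1+\EE)(1+M_{k-1/2}),
\end{equation}
where $C$ depends only on upper bounds for $N$ and $c$. It follows that $M_{5/2}\le C_T$.

\emph{Step 3: the bound on $Y=\int f\,dx$.} We estimate the contribution to $Y'$ of each part of $Q^\eps$.

The cubic part of $J_4$ contributes $\iiint\Phi^sg_1g_2g_3$ with $\varphi=1/r$. The symmetrisation is legitimate, because $w\varphi_i\le1$ and $f\in L^1$. The first two terms in \eqref{sym} are equal to
\begin{multline*}
\big[h(\omega_++d)-h(\omega_+-d)\big](\varphi_--\varphi_m)\\
+h(\omega_++d)\big[\varphi(\omega_++d)-\varphi_+\big]+h(\omega_+-d)\big[\varphi(\omega_+-d)-\varphi_+\big].
\end{multline*}
By subadditivity, $h(\omega_++d)-h(\omega_+-d)\le2h_m\le2\theta r_m$. The second summand is nonpositive, and the third is at most $\theta$. In the last term of \eqref{sym} we use $\Delta_+\le2/r_\circ$ and $h_\circ\le\theta r_m$. Altogether,
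\[
3\Phi^s\le\frac{5\theta}{r_-r_+},\qquad\text{and so}\qquad
\iiint\Phi^sg_1g_2g_3\le5\theta\,Y\iint\frac{g_1g_2}{\max\{r_1,r_2\}} .
\]
For $x_1\le x_2\le1$, concavity of $h$ and $\omega\ge\sqrt{2c}\,r$ give
\[
h(\omega_2+\omega_1)-h(\omega_2-\omega_1)\ge2\omega_1h'\big(2\omega_c(1)\big)\ge r_1/C_T .
\]
Since $f_1f_2r_1=g_1g_2/r_2$, we conclude that
\begin{equation}\label{key}
\iint\frac{g_1g_2}{\max\{r_1,r_2\}}\,dx_1dx_2\le C_T\Gamma+N^2 .
\end{equation}

Consider next the quadratic part of $J_3/r$, written as in \eqref{J3}. The integral of its gain terms is at most $2\theta Y^2$. For $x'\le x$, subadditivity gives $b(x,x')\ge h(2\omega)/r$. The function
\[
x\mapsto\frac{h(2\omega)}r=\frac{2\sqrt{x+2c}}{\sqrt{4\omega^2+c^2}}
\]
is nonnegative, smooth on $[0,\infty)$, and equal to $2\theta$ at $x=0$. Hence $2\theta-h(2\omega)/r\le C_Tr$. The contribution of this part is therefore at most
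\[
C_T\,n\iint f_1f_2\max\{r_1,r_2\}\,dx_1dx_2\le C_TY .
\]

In the remaining parts we drop the loss terms. The quadratic gain of $J_4$ contributes at most $4N^2$, by \eqref{gain2} with $k=0$. The linear gain of $nJ_3/r$ contributes at most $4N^2$ as well. We have proved that
\[
Y'\le C_T(1+\Gamma)Y+C_T .
\]
By \eqref{intG}, $Y\le C_T$. With Step 2 this bounds $\|f\|_3$. It also bounds $|n'|$, because $\Gamma\le Y^2$.

\emph{Step 4: the derivative.} Let $u=x\partial_xf$ and $W=1+x^{3/2}$. By Lemma \ref{LQ}(b),(c),
\[
\frac d{dt}\int W|u|\,dx\le C_T\big(1+\|u\|_{3/2}\big).
\]
Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $(f,n)$ and $(\tilde f,\tilde n)$ solve \eqref{reg} with parameters $\eps$ and $\tilde\eps$. We allow the value $0$, which stands for \eqref{sys}. Suppose that on $[0,T]$ the quantities
\[
\|f\|_3,\quad \|\tilde f\|_3,\quad \|x\partial_xf\|_{3/2},\quad 1/n,\quad 1/\tilde n
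\]
are bounded. No derivative of $\tilde f$ is needed.

To compare the right hand sides, we first change the parameters $(c,n,\eps)$ with $f$ fixed, using Lemma \ref{LQ}(a),(c),(d). We then change $f$ into $\tilde f$ along the segment that joins them, using Lemma \ref{LQ}(b). This gives
\[
\frac d{dt}\int W|f-\tilde f|\,dx\le C\big(\|f-\tilde f\|_{3/2}+|n-\tilde n|+|c-\tilde c|+\eps+\tilde\eps\big).
\]
We also have
\[
|n-\tilde n|\le|N-\tilde N|+\|f-\tilde f\|_{1/2},\qquad |c-\tilde c|\le\kappa|n-\tilde n|+C(\eps+\tilde\eps).
\]
By Gronwall's lemma,
\begin{multline}\label{stab}
\sup_{[0,T]}\big(\|f-\tilde f\|_{3/2}+|n-\tilde n|\big)\\
\le C\big(\|f(0)-\tilde f(0)\|_{3/2}+|n(0)-\tilde n(0)|+\eps+\tilde\eps\big).
\end{multline}

By Proposition \ref{Preg} and \eqref{stab}, the regularised solutions converge in $C([0,T];L^1_{3/2}\times\RR)$ as $\eps\to0$. By interpolation they converge in $C([0,T];L^1_2\times\RR)$. The limit keeps the bounds of Proposition \ref{Preg}, and Lemma \ref{LQ} shows that it is a strong solution. By Lemma \ref{LQ}(a),
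\begin{equation}\label{lower}
f(t,x)\ge f_0(x)\,e^{-C_T\jap x^{1/2}},\qquad t\le T,
\end{equation}
so $f(t)\not\equiv0$. This proves (i). Uniqueness and (ii) follow from \eqref{stab} with $\eps=\tilde\eps=0$.

For (iii) we add $\|rf\|_\infty$ to the norm of $X$. Lemma \ref{LQ}(e) and Gronwall's lemma bound this quantity uniformly in $\eps$. \qed

\section{Properties of the solutions that are uniform in $\kappa$}\label{Sunif}

From now on the constants may depend on upper bounds for $N$, $1/N$ and $\kappa$. They do not depend on lower bounds for $n$ or $c$.

Let $\mathcal T$ be the set of functions $\varphi\in C^2([0,\infty))$ that are constant near $0$ and near infinity.

\begin{lemma}\label{Lmom}
Let $(f,n)$ be a solution given by Theorem \ref{T1}. Then $\Lambda\le M_{1/2}+C$, and for $s<t$
\begin{equation}\label{energy}
n(t)\ge n(s)e^{-\int_s^t\Lambda},\qquad |\EE(t)-\EE(s)|\le\kappa N\Big(N+\int_s^tn\Lambda\Big).
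\end{equation}
If $\EE\le\bar E$ on $[0,T]$, then on that interval
\begin{gather}
M_2(t)\le\max\{M_2(0),\,C(1+\bar E)^2\},\label{M2}\\
\Big|\frac d{dt}\int\varphi\,dG\Big|\le C(\varphi,\bar E)\qquad\text{for all }\varphi\in\mathcal T.\label{equi}
\end{gather}
\end{lemma}

\begin{proof}
Collisions conserve $\omega$, so $\EE'=\kappa n'\int\partial_c\omega\,g\,dx$. This lies between $-\kappa Nn\Lambda$ and $\kappa Nn\Gamma$. Together with \eqref{neq}, it gives \eqref{energy}.

For \eqref{M2} we return to Step 2 of Proposition \ref{Preg}, with $\varphi=x^2$, and keep the negative part of $\Psi$. Suppose that $x_2\ge K\jap{x_1}$ with $K$ large, and that $\omega_2/3<\omega_3<2\omega_2/3$. Then $w=r_1$ and $h_3,h_4\ge1/2$. Since $\varphi''\ge1$ for $x\ge c$, \eqref{Delta} gives $\Delta\varphi\le-\omega_2^2/C$. With \eqref{Psi+} we obtain
\[
\Psi\le-x_2^{5/2}/C+C\jap{x_1}^{3/2}\jap{x_2}.
\]
For $x_1\le x_2<K\jap{x_1}$ the same inequality follows from \eqref{Psi+} alone. Hence
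\[
M_2'\le-M_{5/2}/C+C(1+\bar E)(1+M_{3/2}).
\]
By H\"older's inequality, $M_{3/2}\le CM_{5/2}^{3/5}$ and $M_2\le CM_{5/2}^{4/5}$. Therefore $M_2'\le-M_2^{5/4}/C+C(1+\bar E)^{5/2}$, and \eqref{M2} follows.

Finally, for $\varphi\in\mathcal T$, \eqref{elem} gives $|\varphi''|\le|\partial_x^2\varphi|+|\partial_x\varphi|/x\le C(\varphi)$. So \eqref{equi} follows from Lemma \ref{Lker}(i),(ii).
\end{proof}

The next result is the main one of this section. A related bound is proved in \cite{CE} for the three-wave term with $c=0$, but it carries a factor $n$. Here there is no such factor.

\begin{proposition}\label{Plow}
If $\EE\le\bar E$ on $[t,t+1]$, then $\displaystyle\int_t^{t+1}M_{-1/8}\,d\tau\le C(\bar E)$.
\end{proposition}

\begin{proof}
Let $R\in(0,1)$ be small, and put $L=R^{-1/12}$ and $s=R/L$. Define
\[
\varphi=e^{-r/s},\qquad U=\int\varphi\,dG,\qquad A_R=\int_{R<r\le2R}g\,dx .
\]
The function $\varphi$ does not depend on time. It is convex in $\omega$ for every $c$, because $r$ is concave in $\omega$.

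Let $\mathcal B$ be the set of pairs $(x_1,x_2)$ with $r_1,r_2\in(R,2R]$ and $|\omega_1-\omega_2|\le\omega_c(s^2)$, and let $P=\iint_{\mathcal B}g_1g_2$. Since $\omega_c(4R^2)\le4L^2\omega_c(s^2)$, the shell $R<r\le2R$ is covered by at most $5L^2$ intervals of length $\omega_c(s^2)$ in the variable $\omega$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{PA2}
P\ge A_R^2/(5L^2).
\end{equation}

\emph{The cubic term.} By Lemma \ref{Lker}(iv), $\Phi^s\ge0$. We keep only the triples with $r_-\le R$ and $(x_m,x_+)\in\mathcal B$. For them $\omega_+\le CR$ and $\varphi_+\le e^{-L}$. By subadditivity of $r$,
\[
\varphi(\omega_+-d)=\varphi(\omega_-+\omega_+-\omega_m)\ge\varphi_-\,\varphi(\omega_+-\omega_m)\ge e^{-1}\varphi_- .
\]
Since $\int_{r>R}\varphi\,dG\le Ne^{-L}$, we obtain
\[
\iiint\Phi^s\,dG\,dG\,dG\ge\frac P{CR}\big(e^{-1}U-3Ne^{-L}\big).
\]

\emph{The quadratic term.} In the gain part of $\Psi$, which contains $\varphi_3+\varphi_4$, we keep only $(x_1,x_2)\in\mathcal B$ and $r_3\le s$. There $w=r_3$, $\varphi_3\ge e^{-1}$ and $h_4\ge R/C$. Since $h_3\,d\omega_3=dx_3$, the gain is at least $s^3P/(CR)$.

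By Lemma \ref{Lker}(ii) and $r\varphi\le\varphi+e^{-1/s}$, the loss part is at most
\[
2\iint\varphi_1\big(r_1+r_2+\sqrt{2c}\big)\,dG\,dG\le C(\bar E)\,(U+s^3).
\]

As $R\to0$, $e^{-L}$ is negligible compared with $s^3$. For $R\le R_0$ we therefore have, using \eqref{PA2},
\[
\frac d{d\tau}\log(U+s^3)\ge\frac{A_R^2}{CRL^2}-C(\bar E).
\]
Now $s^3\le U+s^3\le N+1$. It follows that
\[
\int_t^{t+1}A_R^2\,d\tau\le C(\bar E)\,RL^2\log(1/R)\le C(\bar E)\,R^{3/4}.
\]
Hence $\int_t^{t+1}R^{-1/4}A_R\,d\tau\le C(\bar E)R^{1/8}$. We sum over $R=2^{-j}R_0$, and use the mass to bound the region $r>R_0$.
\end{proof}

We now introduce the entropy
\[
S(f)=\int\sigma(f)\,r\,dx,\qquad \sigma(z)=(1+z)\log(1+z)-z\log z .
\]
Since $0\le\sigma(z)\le Cz^{3/4}$, H\"older's inequality gives, for every measurable set $A$,
\begin{equation}\label{Sui}
\int_A\sigma(f)\,r\,dx\le C(M_0+M_1)^{3/4}\Big(\int_Ar\jap x^{-3}dx\Big)^{1/4}.
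\end{equation}
Thus $S$ is continuous for local convergence in measure, on sets where $M_0+M_1$ is bounded.

Put $\gamma=f/(1+f)$ and $\ell(a,b)=(a-b)\log(a/b)$. The dissipation is $D=D_4+nD_3$, where
\begin{align*}
D_4&=\frac14\int w\,\delta(\omega_1+\omega_2-\omega_3-\omega_4)\prod_{i=1}^4(1+f_i)\ \ell(\gamma_1\gamma_2,\gamma_3\gamma_4)\,dx_1\cdots dx_4,\\
D_3&=\int\delta(\omega_3-\omega_1-\omega_2)\prod_{i=1}^3(1+f_i)\ \ell(\gamma_1\gamma_2,\gamma_3)\,dx_1dx_2dx_3 .
\end{align*}

\begin{lemma}\label{LH}
For $s<t$, $\ S(f(t))\ge S(f(s))+\int_s^tD\,d\tau$.
\end{lemma}

\begin{proof}
By Theorem \ref{T1}(i) and uniqueness, we may take $s=0$. Suppose first that $f_0\ge\eta e^{-x}$ for some $\eta>0$. By \eqref{lower}, $0\le\sigma'(f)\le C\jap x$ on bounded time intervals. We may then multiply the equation by $r\sigma'(f)$ and symmetrise, since all the terms converge absolutely. This gives equality.

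In the general case we replace $f_0$ by $f_0+\eta e^{-x}$ and let $\eta\to0$. We use Theorem \ref{T1}(ii), \eqref{Sui}, and Fatou's lemma in the variables $\omega_i$.
\end{proof}

\section{Long time behaviour, proof of Theorem \ref{T2}}\label{Slong}

The first two lemmas will also be used with $\kappa\to0$.

\begin{lemma}\label{Lstat}
Let $c_j\to c\ge0$ and $n_j\to n_*\ge0$. Let $f_j\ge0$ have $M_{-1/8}+M_2$ bounded and $\inf_jS(f_j)>0$. Suppose that $D_4(f_j)+n_jD_3(f_j)\to0$, where the dissipations are computed with $c_j$.

Then a subsequence of $g_j$ converges in $L^1_1$ to $g_*=rf_*$, where $(f_*,n_*)$ has the form \eqref{equil} with the parameter $c$. Along it, $S(f_j)\to S(f_*)$.
\end{lemma}

\begin{proof}
We regard $f_j$ and $\gamma_j$ as functions of $\omega=\omega_{c_j}(x)$. These changes of variable converge in $C^1$ on compact subsets of $(0,\infty)$, where $w$ and $h$ are bounded below. Since $\ell(a,b)\ge(a-b)^2$ on $[0,1]^2$,
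\begin{equation}\label{D0}
\iiint\big(1+f_j(\omega_1)\big)\big[\gamma_j(\omega_1)\gamma_j(\omega_2)-\gamma_j(\omega_3)\gamma_j(\omega_4)\big]^2d\omega_1d\omega_3d\omega_4\to0 .
\end{equation}
Here $\omega_2=\omega_3+\omega_4-\omega_1$, and all four energies are restricted to any compact subset of $(0,\infty)$.

Let $\gamma$ be a weak-$*$ limit of $\gamma_j$. It is not zero, for otherwise $f_j\to0$ locally in measure and $S(f_j)\to0$. Products of functions of independent variables converge weakly. Hence $\gamma_1\gamma_2=\gamma_3\gamma_4$ almost everywhere.

Averaging in $\omega_3$ gives $\gamma(a)\gamma(b)=(\gamma*\gamma)(a+b)/(a+b)$. Integrating in $b$ shows that $\gamma$ is continuous. Therefore $\gamma(a)\gamma(b)=\gamma(\frac{a+b}2)^2$ for all $a,b>0$. A zero at $a$ would force $\gamma=0$ on $(a/2,\infty)$, and by iteration everywhere. So $\gamma=e^{-\alpha-\beta\omega}$. The moment bound gives $\beta>0$, and $\gamma\le1$ gives $\alpha\ge0$.

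Let $I\subset(0,\infty)$ be a compact interval, and $J=[a,a+1]$ with $a>\max I$. Put
\[
B_j=\Big(\int_J\gamma_j\Big)^2,\qquad C_j(\omega)=\iint_{J^2}\gamma_j(\omega_3+\omega_4-\omega)\,d\omega_3d\omega_4 .
\]
These converge, uniformly on $I$, to limits $B_\infty$ and $C_\infty>0$ with $B_\infty=\gamma C_\infty$. By \eqref{D0} and the Cauchy--Schwarz inequality, $\int_I(1+f_j)(\gamma_jC_j-B_j)^2\to0$. Since $\int_I(1+f_j)$ is bounded, it follows that
\[
\int_I(1+f_j)(\gamma_j-\gamma)^2\,d\omega\to0 .
\]
A second use of the Cauchy--Schwarz inequality shows that
\[
(1+f_j)(\gamma_j-\gamma)=(1-\gamma)f_j-\gamma\to0\quad\text{in }L^1(I).
\]
Thus $f_j\to f_*=\gamma/(1-\gamma)$ in $L^1_{loc}(0,\infty)$. The two moment bounds give $g_j\to g_*$ in $L^1_1$, and \eqref{Sui} gives the convergence of the entropy.

If $n_*>0$, then $D_3(f_j)\to0$. By Fatou's lemma $\gamma(a+b)=\gamma(a)\gamma(b)$, so $\alpha=0$.
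\end{proof}

For $f_*$ as in \eqref{equil}, put $\psi_*=\sigma'(f_*)=\alpha+\beta\omega_c(x)$ and
\[
\HH(f|f_*)=S(f_*)-S(f)+\int\psi_*\,(g-g_*)\,dx .
\]
Its density $r[\sigma(f_*)-\sigma(f)+\psi_*(f-f_*)]$ is nonnegative, because $\sigma$ is concave.

\begin{lemma}\label{Lup}
Let $(f_j,n_j)$ be solutions on the time interval $[-1,1]$, with $\kappa_j$ and $M_2$ uniformly bounded. Suppose that their masses tend to $n_*+\int g_*\,dx$, and that $\sup_{|t|\le1}\HH(f_j(t)|f_*)\to0$. Then $n_j(0)\to n_*$, and $g_j(0)\to g_*$ in $L^1_1$.
\end{lemma}

\begin{proof}
By strict concavity of $\sigma$, $f_j(t)\to f_*$ in $L^1_{loc}(0,\infty)$, uniformly in $t$. Fix $\tau\in(0,1)$. By Proposition \ref{Plow} there are times $t_j^-\in[-\tau,0]$ and $t_j^+\in[0,\tau]$ at which $M_{-1/8}\le C/\tau$. Then $g_j(t_j^\pm)\to g_*$ in $L^1$, and so $n_j(t_j^\pm)\to n_*$. By \eqref{energy},
\[
e^{-C\tau}n_j(t_j^-)\le n_j(0)\le e^{C\tau}n_j(t_j^+).
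\]
Since $\tau$ is arbitrary, $n_j(0)\to n_*$. Consequently $\int g_j(0)\,dx\to\int g_*\,dx$. Scheff\'e's lemma and the bound on $M_2$ conclude the proof.
\end{proof}

We next show that the variations of $\omega$ cannot heat the gas indefinitely.

\begin{lemma}\label{LE}
For every solution given by Theorem \ref{T1}, $\ \sup_{t\ge0}\EE(t)<\infty$.
\end{lemma}

\begin{proof}
We claim that
\[
f_3\le2\prod_{i=1}^3(1+f_i)\ \ell(\gamma_1\gamma_2,\gamma_3)+e\,f_1f_2+e\,f_1f_3 .
\]
If $\gamma_1\gamma_2\le\gamma_3/e$, then $\ell\ge\gamma_3/2$ and the first term suffices. Otherwise $f_3=\gamma_3(1+f_3)\le e\gamma_1\gamma_2(1+f_3)$, which is at most the sum of the other two.

We integrate this inequality against $\delta(\omega_3-\omega_1-\omega_2)$ over $x_1,x_2\ge1$, where $h\ge1/C$. This gives $M_{1/2}\le C(D_3+1)$. Hence there is $K$ such that
\begin{equation}\label{hot}
n\Lambda\le CD\qquad\text{whenever }M_{1/2}\ge K .
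\end{equation}

Suppose that $\bar E=\EE(t)=\max_{[0,t]}\EE$ is large, and let $s<t$ be the last time at which $\EE=\bar E/2$. On $[s,t]$ we have $M_1\ge\bar E/3$ and, by \eqref{M2}, $M_2\le C\bar E^2$. Since $M_1\le M_{1/2}^{2/3}M_2^{1/3}$, it follows that $M_{1/2}\ge\bar E^{1/2}/C\ge K$. By \eqref{energy}, \eqref{hot}, Lemma \ref{LH} and \eqref{Sui},
\[
\bar E/2\le C+C\int_s^tD\,d\tau\le C+CS(f(t))\le C(1+\bar E)^{3/4}.
\]
This bounds $\bar E$.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{T2}]
By Lemmas \ref{LE}, \ref{Lmom} and \ref{LH}, $M_2$ is bounded, $S$ increases to a limit $S_\infty\in(0,\infty)$, and $\int_0^\infty D\,dt<\infty$. By \eqref{equi}, the curve $G(t)$ is uniformly continuous and relatively compact in the narrow topology. Its set $\Omega$ of limit points as $t\to\infty$ is therefore nonempty and connected.

Let $\mathcal K$ be the set of measures $n_*\delta_0+g_*dx$ given by the equilibria of mass $N$ and entropy $S_\infty$. We show that $\mathcal K$ is countable and closed.

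Suppose that $f_*$ and $\tilde f_*$ are two such equilibria with $n_*=0$. Then $\HH(\tilde f_*|f_*)$ and $\HH(f_*|\tilde f_*)$ are positive multiples of $\int x(\tilde g_*-g_*)\,dx$ and of its opposite. Both are nonnegative, so both vanish, and $f_*=\tilde f_*$.

If $n_*>0$, then $\alpha=0$. The entropy $\mathcal S(\beta,c)$ and the mass $\mathcal N(\beta,c)$ of $(e^{\beta\omega_c}-1)^{-1}$ are real analytic for $\beta,c>0$, and continuous up to $c=0$. Moreover $\partial_\beta\mathcal S<0$, and $\mathcal S$ takes all positive values as $\beta$ varies. So the equation $\mathcal S=S_\infty$ defines a function $\beta(c)$, analytic on $(0,\infty)$ and continuous at $0$. The analytic function
\[
n\mapsto n+\mathcal N(\beta(\kappa n),\kappa n)-N
\]
is positive for $n\ge N$. Its zeros can thus accumulate only at $n=0$, and in that case the limit belongs to $\mathcal K$. This proves the two properties of $\mathcal K$.

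Let now $t_j\to\infty$ and $\tau\in(0,1)$. By Proposition \ref{Plow} we can choose $s_j\in[t_j,t_j+\tau]$ with $M_{-1/8}(s_j)\le C/\tau$ and $D(s_j)\to0$. By Lemma \ref{Lstat}, a subsequence of $G(s_j)$ converges to an element of $\mathcal K$. Since $\tau$ is arbitrary and $G$ is uniformly continuous, $\Omega\subset\mathcal K$. Being connected and countable, $\Omega$ is a single point $G_*=n_*\delta_0+g_*dx$.

Finally, $M_2$ is bounded and $\alpha n_*=0$, so
\[
\int\psi_*g(t)\,dx\le\int\psi_*\,dG(t)\to\int\psi_*\,dG_*=\int\psi_*g_*\,dx .
\]
As $S(f(t))\to S(f_*)$, we get $\HH(f(t)|f_*)\to0$. The theorem follows from Lemma \ref{Lup}, applied to time translates of the solution.
\end{proof}

\section{The limit $\kappa\to0$, proof of Theorem \ref{T3}}\label{Slim}

By \eqref{elem}, \eqref{energy} and Gronwall's lemma, for every $T$ and all $\kappa\le1$,
\begin{equation}\label{Ek}
\sup_{[0,T]}\big(|\EE^\kappa-E|+|M_1^\kappa-E|\big)\le C_T\,\kappa .
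\end{equation}
So, once $\kappa$ is small in terms of $T$, the bounds of Lemma \ref{Lmom} and Proposition \ref{Plow} hold on $[0,T]$ with constants independent of $\kappa$ and $T$.

\begin{proof}[\upshape\bfseries Proof of (i)]
By \eqref{M2}, \eqref{equi} and the Arzel\`a--Ascoli theorem, a subsequence of $G^\kappa$ converges narrowly, locally uniformly in time, to a continuous curve $G$. By \eqref{M2} and \eqref{Ek}, $G(t)$ has mass $N$ and energy $E$.

Fix $\varphi\in\mathcal T$. We claim that $\Phi$ is continuous in $(x_1,x_2,x_3,c)$ at every point with $c=0$. Where $x_m=0$, this follows from \eqref{Phib}. Where $x_m>0$, the only factor that may be discontinuous is $h_4w/r_-$. It is bounded, and a discontinuity requires $x_1+x_2=x_3$. At such a point, if $r_->0$, the factor tends to $0$. If $r_-=0$, then $\Delta\varphi$ tends to $0$. This proves the claim.

The kernel $\Psi$ is continuous at $c=0$ as well. Away from the origin this follows by dominated convergence, and at the origin from Lemma \ref{Lker}(ii).

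Hence both kernels converge locally uniformly as $c\to0$. They grow at most like the square root of each variable. Since $c\le C\kappa$, we may pass to the limit in the time integral of \eqref{weak}. So $G$ satisfies the integrated form of \eqref{weak} with $c=0$, for all $\varphi\in\mathcal T$.

For $c=0$ and $\varphi$ bounded and Lipschitz, we have $|\Delta\varphi|\le2x_m\operatorname{Lip}\varphi$ whenever $x_4\ge0$. Thus $|\Phi|\le2\operatorname{Lip}\varphi$. By dominated convergence, the equation extends to all bounded Lipschitz functions. For $\varphi\in C^{1,1}_b$ the two kernels are continuous, by the argument above. Therefore $\int\varphi\,dG$ is $C^1$ in time, and $G$ is a weak solution.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of (ii)]
By \eqref{energy}, $e^{Ct}n^\kappa(t)$ is nondecreasing on $[0,T]$. By Helly's theorem we may assume that $n^\kappa(t)\to\bar n(t)$ for every $t$.

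By Proposition \ref{Plow} and Fatou's lemma, $\liminf M^\kappa_{-1/8}(t)<\infty$ for a.e. $t$. For such $t$, along a further subsequence, no mass of $g^\kappa(t)$ concentrates at the origin. Hence $G(t,\{0\})=\bar n(t)$.

The rate $\Lambda^\kappa$ is the integral against $G^\kappa$ of the function $r^{-1}\int_0^\omega h(\omega')h(\omega-\omega')\,d\omega'$. This function is bounded by $\sqrt{x+2c}$, and tends to $\sqrt x$ locally uniformly. So $\Lambda^\kappa\to\int\sqrt x\,dG$. It remains to pass to the limit in $n^\kappa\Gamma^\kappa=(n^\kappa)'+n^\kappa\Lambda^\kappa$.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of (iii)]
Let $t_j\to\infty$, and let $\kappa_j\to0$ so fast that the left hand side of \eqref{Ek}, with $T=t_j+1$, tends to $0$. It is enough to prove that $n^{\kappa_j}(t_j)\to n_*$ and $g^{\kappa_j}(t_j)\to g_*$ in $L^1_1$, along a subsequence of any such sequence.

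By Lemma \ref{LH} and \eqref{Sui}, $\int_0^{t_j}D\,dt\le C$. By Proposition \ref{Plow}, there are times $s_j\le t_j-1$ with $M_{-1/8}(s_j)\le C$ and $D(s_j)\to0$. The entropy at these times is at least $S(f_0)>0$.

Lemma \ref{Lstat} applies with $c=0$. It gives a limit of the form \eqref{equil}, with mass $N$ and energy $E$. There is only one such equilibrium \cite{Lu1}, namely $(f_*,n_*)$. Hence $S(f^{\kappa_j}(s_j))\to S(f_*)$.

Now use the monotonicity of $S$, and the identity $\alpha\int g_*\,dx=\alpha N$. For $|t-t_j|\le1$,
\[
\HH(f^{\kappa_j}(t)|f_*)\le S(f_*)-S(f^{\kappa_j}(s_j))+\alpha(N^{\kappa_j}-N)+\beta\big(M_1^{\kappa_j}(t)-E\big).
\]
The right hand side tends to $0$ uniformly in $t$. Lemma \ref{Lup} concludes the proof.
\end{proof}

\begin{remark}\label{RCE}
Suppose that $J_4$ is removed from \eqref{sys}. Theorem \ref{T1} still holds, with the same proof. If $n_0>0$, parts (i) and (ii) of Theorem \ref{T3} also hold, and the limit is then a weak solution of the system of \cite{CE}.

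Indeed, the right hand side of \eqref{weak} reduces to
\[
3n\iint\Phi^s(0,x_1,x_2)\,dG\,dG+2n\int\Psi(0,x)\,dG .
\]
On $[0,T]$, \eqref{mom} bounds $M_2$, and \eqref{energy} bounds $n$ from below, uniformly in $\kappa$. In the proof of Proposition \ref{Plow} we keep only $x_-=0$, and obtain $U'\ge nP/(CR)-C_T$. This gives the same bound on $\int_0^TM_{-1/8}\,dt$. Hence $n^\kappa(t)\to G(t,\{0\})$ almost everywhere, and we pass to the limit in the kernels as above.

In this case (ii) says that the measure $\mu$ of \cite{CE} is the limit of the growth terms $n^\kappa\Gamma^\kappa$.
\end{remark}

\section{Appendix}

We extend $h$ to an odd function of $\omega$, and write $\omega'=\omega_c(x')$. Collecting the quadratic terms of $J_3$ that contain $f(x)$, we find
\begin{equation}\label{J3}
\begin{aligned}
\frac{J_3(f)}r={}&\frac1r\i\!\!\int\delta(\omega-\omega_1-\omega_2)f_1f_2+\frac2r\iint\delta(\omega_1-\omega-\omega_2)f_1f_2\\
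&-2f(x)\int b(x,x')f(x')\,dx'\\
&+\frac2r\int_x^\infty h(\omega'-\omega)f(x')\,dx'-\frac{f(x)}r\int_0^\omega h(\omega')h(\omega-\omega')\,d\omega',
\end{aligned}
\end{equation}
where the first two integrals are taken in $(x_1,x_2)$, and
\[
b(x,x')=\frac{h(\omega+\omega')+h(\omega-\omega')}r .
\]
By concavity and subadditivity, $0\le b\le2h(\omega)/r\le2\theta$.

In the next lemma $c$, $n$ and $\eps\in[0,1]$ are independent parameters, and $Q^0=Q$. We assume that $n$ is bounded and that $c$ lies in a compact subset of $(0,\infty)$. The derivative of $Q^\eps$ with respect to $f$ is denoted by $DQ^\eps(f)$.

\begin{lemma}\label{LQ}
(a) $Q^\eps(f)$ is a finite sum of terms $\pm T(f,\dots,f)$. Each $T$ is multilinear with a nonnegative kernel, and
\[
\|T(v^{(1)},\dots,v^{(l)})\|_k\le C\prod_i\|v^{(i)}\|_{k+1/2},\qquad k\ge1/2 .
\]
For the cubic terms of $J_4$ and the quadratic terms of $J_3/r$, the index $k+1/2$ may be replaced by $k$. If $\eps>0$ this is true for all terms, with $C$ depending on $\eps$. For $\|f\|_1$ bounded, the negative terms are equal to $f$ times a function bounded by $C\jap x^{1/2}$, and by $C(\eps)$ if $\eps>0$.

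Suppose now that $f\ge0$ and that $\|f\|_3$ is bounded. Then:
\begin{enumerate}
\item[(b)] $\int(1+x^{3/2})\sgn(u)\,DQ^\eps(f)u\,dx\le C\|u\|_{3/2}$, for $u\in L^1_2$, and also for $u\in L^1_{3/2}$ if $\eps>0$.
\item[(c)] If $u=x\partial_xf\in L^1_{3/2}$, then
\[
\|\partial_cQ^\eps(f)\|_{3/2}+\|x\partial_xQ^\eps(f)-DQ^\eps(f)u\|_{3/2}\le C(1+\|u\|_{3/2}).
\]
The resulting Lipschitz bound in $c$ remains true if $u$ is a measure. For $\eps>0$, each $T$ is bounded on $X$.
\item[(d)] $\|Q^\eps(f)-Q(f)\|_{3/2}\le C\eps$.
\item[(e)] The positive terms of $rQ^\eps(f)$ are bounded pointwise by $C(1+\|rf\|_\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $\delta$ for the Dirac measure of the energies.

(a) In a cubic term of $J_4$ we integrate $\delta$ in the variable that carries no factor $f$. We then use $w\le r_1$ and $h\le1$, and the fact that each $x_i$ is at most four times the largest of the other three. The quadratic terms of \eqref{J3} are treated in the same way, with $h/r\le\theta$ and $b\le2\theta$.

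The quadratic loss of $J_4$ is $f_1\int\nu f_2\,dx_2$, where
\begin{equation}\label{nu}
\nu(x_1,x_2)\le\frac{\min\{r_1,r_2\}}{r_1}(\omega_1+\omega_2)\le C\jap{x_1}^{1/2}\jap{x_2}.
\end{equation}
In the quadratic gain we have $r_1\le r_3+r_4$, and therefore
\begin{equation}\label{gain2}
\iint\jap{x_1}^k\frac w{r_1}\,\delta\,dx_1dx_2\le4^{k+1}r_3r_4\max\{\jap{x_3},\jap{x_4}\}^k,\qquad k\ge0 .
\end{equation}
The linear terms of \eqref{J3} are bounded by means of $\int_0^{x'}dx/r=2\sqrt{x'}$ and $\omega/r=\sqrt{x+2c}$. For $\eps>0$, the cutoff factors absorb the growth in all these bounds.

(b) By (a), we only need to consider the weight $x^{3/2}=rx$, together with the quadratic part of $J_4$ and the linear part of $J_3$. The cutoff factors are symmetric and at most $1$, and we omit them from the notation. After relabelling, the quadratic part of $J_4$ contributes at most
\[
\int w\,\delta\,|u_1|f_2\,(x_3+x_4+x_2-x_1)\,dx_1\cdots dx_4 .
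\]
By \eqref{elem}, the bracket is at most $2\omega_2+c$. By \eqref{nu}, the integral is at most $C\|u\|_1\|f\|_2$. The linear part of $J_3$ contributes at most
\[
n\int\delta(\omega_3-\omega_1-\omega_2)\,|u_3|\,(x_1+x_2-x_3)\,dx_1dx_2dx_3 .
\]
This is nonpositive, because $x$ is a superadditive function of $\omega$.

(c) Consider a term $T$ other than the one containing $b$, evaluated at the point $x$. Write the other energies as $\omega_i=y_i\,\omega_c(x)$. Then
\[
T(f,\dots,f)(x)=\int K\,\prod f(x_i)\,dy,
\]
where $y$ ranges over a set that depends neither on $x$ nor on $c$. The kernel $K$ is a product of powers of $r$, $\omega$, $w$, the $h_i$ and the cutoff factor.

Differentiating the identity $\omega_c(x_i)=y_i\omega_c(x)$ at fixed $y$ gives
\[
\partial_c\log x_i=\frac{x_i+2c}{x_i+c}\Big(\frac1{x+2c}-\frac1{x_i+2c}\Big),\qquad
x\partial_x\log x_i=1-c\,\partial_c\log x_i .
\]
Also $h_i=H(\omega_i/c)$, where $H(z)=z/\sqrt{1+z^2}$ satisfies $0\le zH'\le H$ for $z\ge0$. It follows that $|\partial_cK|+|x\partial_xK|\le CK$.

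Hence $\partial_cT(f,\dots,f)$ and $x\partial_xT(f,\dots,f)-\sum T(f,\dots,u,\dots,f)$ are both bounded pointwise by a constant times
\[
T(f,\dots,f)+\sum T\Big(f,\dots,\frac{|u|}{\jap\cdot},\dots,f\Big)+\frac1{\jap x}\sum T(f,\dots,|u|,\dots,f).
\]
By (a), the $L^1_{3/2}$ norm of this expression is at most $C(1+\|u\|_1)$.

The term containing $b$ is a bounded bilinear map on $L^1_{3/2}$. It is therefore enough to check that
\[
|x\partial_xb|+|\partial_cb|\le C\jap x^{1/2}\jap{x'}.
\]
For the first derivative, $|x\partial_xb|\le b/2+C\omega/r$. For the second, put $z=\omega/c$ and $z'=\omega'/c$, so that $|\partial_cz|\le Cz$ and $|\partial_cz'|\le Cz'$. Since $H'$ is even, bounded and Lipschitz,
\[
r|\partial_cb|\le Cz+Cz'\,|H'(z'+z)-H'(z'-z)|\le Cz(1+z').
\]
This proves the estimate in (c). The case where $u$ is a measure follows by mollification. The same computation with distinct arguments, together with (a), shows that $T$ is bounded on $X$ when $\eps>0$.

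(d) The cutoff factors differ from $1$ by at most $\eps$ times the total energy of the collision. By \eqref{nu}, \eqref{gain2} and \eqref{J3}, the corresponding terms are bounded from $L^1_3$ to $L^1_{3/2}$.

(e) Let $Y=\|f\|_0$. Since $w\le r_i$ for every $i$, each cubic gain term of $rJ_4$ is at most $\|rf\|_\infty Y^2$. Its quadratic gain is at most $M_0Y$. Since $hf\le\theta rf$, the quadratic gain terms of $J_3$ add up to at most $3\theta\|rf\|_\infty Y$. Its linear gain is at most $2Y$.
\end{proof}

\end{document}
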